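\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Bounded running time in bootstrap percolation is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a $k$-graph $F$, the $F$-bootstrap percolation process repeatedly inserts all missing edges that would create a new copy of $F$. Let $M_F(n)$ be the largest number of rounds it can take on $n$ vertices. This quantity is known to be bounded when $F$ is a tree or an extension hypergraph, and one would like to know all $F$ for which it is bounded.

We show that no effective characterisation exists. For every $k\ge2$, no algorithm distinguishes the connected $k$-graphs with $M_F(n)=O(1)$ from those with $M_F(n)=\Theta(n^k)$. For $k=2$ this holds already for graphs of tree-width two, which is best possible. In particular, there are graphs of tree-width two with quadratic maximum running time.
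\end{abstract}

\maketitle

\section{Introduction}

Fix $k\ge2$ and a $k$-uniform hypergraph, or \emph{$k$-graph}, $F$. Given a $k$-graph $H$ on a vertex set $V$, put $H_0=H$ and obtain $H_{t+1}$ from $H_t$ by simultaneously inserting every missing $k$-subset of $V$ whose insertion would create a new copy of $F$. The sequence $(H_t)_{t\ge0}$ is the \emph{$F$-process} on $H$, and its \emph{running time} $\tau_F(H)$ is the least $t$ with $H_t=H_{t+1}$. The process goes back to Bollob\'as~\cite{B}, who later asked (see~\cite{BPRS}) for the \emph{maximum running time}
\[
M_F(n)=\max\{\tau_F(H):\ |V(H)|=n\}\le\binom nk .
\]

The first results concerned cliques. We have $M_{K_4}(n)=n-3$ by~\cite{BPRS,M}, while $M_{K_r}(n)=\Theta(n^2)$ for $r\ge6$ by~\cite{BKPS}. For $k\ge3$, every complete $k$-graph on more than $k$ vertices has maximum running time $\Theta(n^k)$, see~\cite{NR,HL,EJKL}. Liu, Nie, Piga, and Sch\"ulke~\cite{LNPS} gave a general upper bound in terms of Tur\'an densities. The area is surveyed in~\cite{FMS4}.

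At the other end of the scale, Fabian, Morris, and Szab\'o set out to characterise the connected graphs with fast processes. They proved that $M_F(n)$ is bounded for trees~\cite{FMS2}, logarithmic for cycles~\cite{FMS1}, and at least linear for all other connected graphs without a pendant edge~\cite{FMS2}. They also showed that a pendant edge is compatible with quadratic running time, and asked which further condition makes the process fast. For hypergraphs, Liu, Sch\"ulke, and Zhang~\cite{LSZ} proved that $M_F(n)$ is bounded whenever $k\ge3$ and $F$ is the \emph{$k$-extension} of a graph, that is, $F$ arises by adding $k-2$ private vertices to each edge.

The question behind these results is which $k$-graphs have bounded maximum running time. We prove that it has no effective answer, in any uniformity.

\begin{theorem}\label{thm:main}
Let $k\ge2$. There is no algorithm which, given a connected $k$-graph $F$, decides whether $M_F(n)$ is bounded. This remains true under the promise that
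\[
M_F(n)=O(1)\qquad\text{or}\qquad M_F(n)=\Theta(n^k),
\]
and, if $k=2$, under the additional promise that $F$ has tree-width two.
\end{theorem}

The two alternatives are as far apart as possible. Hence it is equally undecidable whether $M_F(n)$ is sublinear, at most linear, or $o(n^k)$. The restriction on the tree-width is optimal, because connected graphs of tree-width one are trees. We record two consequences.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}[label=\upshape(\arabic*)]
\item There is a connected graph $F$ of tree-width two with $M_F(n)=\Theta(n^2)$.
\item For every $k\ge2$ and every computable function $\Phi\colon\mathbb N\to\mathbb N$ there is a $k$-graph $F$ with $\Phi(|V(F)|)<\sup_nM_F(n)<\infty$.
\end{enumerate}
\end{corollary}

The first part shows that tree-width two does not force at most linear running time, although it does so for cycles and for the graphs $K_{2,s}$~\cite{FMS1,FMS2}. To our knowledge, this question originates with Fabian, Morris, and Szab\'o and was open. The second part contrasts with trees, where the supremum is at most quadratic in the number of vertices~\cite{FMS2}.

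Theorem~\ref{thm:main} has relatives in database theory. Boundedness of Datalog programs is undecidable by work of Gaifman, Mairson, Sagiv, and Vardi~\cite{GMSV}, with refinements in~\cite{HKMV,Mar}. From this literature we take the idea that a long derivation supplies a long tape, on which a terminating computation triggers a collapse. Those results do not apply directly to $F$-processes. Here there is one symmetric relation and one pattern, and \emph{every} edge of the pattern can be inferred from the others. The use of a vertex with a pendant edge to let one process imitate another goes back to the simulation construction in~\cite{FMS2}, and our slow process is a chain in the spirit of~\cite{BPRS,BKPS,FMS3}.

After fixing notation in Section~\ref{sec:not}, we construct $F$ in Section~\ref{sec:con} and reduce Theorem~\ref{thm:main} to two propositions. These are proved in Sections~\ref{sec:up} and~\ref{sec:low}. Section~\ref{sec:cor} contains the proof of Corollary~\ref{cor}. We make no effort to keep $F$ small.

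\subsection*{Overview of the proof}
We start from a cellular automaton with a failure state. By a theorem of Kari, it is undecidable whether the automaton fails on every sufficiently long word. Our $k$-graph $F$ consists of many pieces attached to a root that carries a pendant edge. Once one copy of $F$ exists, each piece acts as an infection rule of its own. Small pieces called \emph{cells} play the r\^ole of symbols, and paths of cells form \emph{tapes}. Some pieces run the automaton on a tape, and others run a clock on $k$ tapes. Further pieces detect \emph{anomalies}, namely malformed tapes and failures of the automaton, and turn many of them into a large clique.

If the automaton survives on arbitrarily long words, then well-formed tapes contain no anomaly, and the clock runs for $\Omega(n^k)$ rounds. The harder direction is to control \emph{all} starting hypergraphs when the automaton always fails. A large clique ends the process within two rounds (Observation~\ref{obs:clique}). A rule may be blocked because its vertices are needed elsewhere in $F$, and we overcome this by a part of $F$ that turns itself into a clique, to which other pieces can be moved (Lemmas~\ref{lem:res} and~\ref{lem:exp}). This restricts how copies of $F$ can overlap (Lemma~\ref{lem:sun}). Every long path of cells develops an anomaly (Lemma~\ref{lem:path}), so connected unions of cells are bounded (Lemma~\ref{lem:cluster}). Finally, apart from boundedly many rounds, the cause of a new edge lies in the same unions of cells as the edge itself (Lemma~\ref{lem:bad}). This leaves no room for a long process.

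\section{Notation}\label{sec:not}

We write $[m]=\{1,\dots,m\}$. An \emph{embedding} is an injection on vertices that maps edges to edges. The $k$-graph $F-e$ keeps all vertices of $F$. Thus a missing $k$-set $g$ is inserted in $H_{t+1}$ if and only if $g=\varphi(e)$ for some $e\in E(F)$ and some embedding $\varphi$ of $F-e$ in $H_t$. An edge of $H_t$ that is not in $H_{t-1}$ is \emph{born} at time $t$. A \emph{clique} is a vertex set all of whose $k$-subsets are edges, and a \emph{simplex} is a complete $k$-graph on $k+1$ vertices.

Injections $\varphi_1,\dots,\varphi_u\colon X\to V$ form a \emph{sunflower} with \emph{kernel} $K\subseteq X$ if they agree on $K$ and the sets $\varphi_i(X\setminus K)$ are pairwise disjoint. In this case, for $i\ne j$, we have $\varphi_i(x)=\varphi_j(x')$ only if $x=x'\in K$.

\begin{observation}\label{obs:sun}
Every list of injections $X\to V$ that is long enough in terms of $|X|$ and $u$ contains a sunflower with $u$ members.
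\end{observation}

\begin{proof}
By the Erd\H os--Rado sunflower lemma~\cite{ER}, many of the images pairwise intersect in the same set $Y$ (possibly they all equal $Y$). Among the corresponding maps, $u$ have the same inverse on $Y$.
\end{proof}

An \emph{automaton} consists of a finite non-empty set $S$ of \emph{states} and a map $f\colon S\times S\to S\cup\{\bot\}$. Extend $f$ by letting its value be $\bot$ whenever an argument is $\bot$. For a word $a_1\dots a_L$ over $S$, define $c(i,j)$ for $i\ge1$ and $i+3\le j\le L$ by
\begin{equation}\label{eq:c}
c(i,i+3)=a_i,\qquad c(i,j)=f\big(c(i,j-1),c(i+1,j)\big)\quad\text{for }j\ge i+4 .
\end{equation}
The shift by $3$ is only for later convenience. The word is \emph{good} if no $c(i,j)$ equals $\bot$. The automaton is \emph{immortal} if it has good words of every length, and \emph{mortal} otherwise.

\begin{theorem}[Kari~\cite{K}]\label{thm:kari}
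It is undecidable whether a given automaton is mortal.
\end{theorem}

Kari proved that it is undecidable whether a finite set $S$ of Wang tiles tiles the plane, even if each tile is determined by its west and north colours. To obtain the formulation above, let $f(a,b)$ be the tile that fits to the east of $a$ and to the south of $b$, or $\bot$ if there is none. Placing $c(i,j)$ at the point $(j,i)$ shows that good words correspond to tiled triangles. By compactness, the automaton is immortal if and only if $S$ tiles the plane.

\section{The construction}\label{sec:con}

Fix $k\ge2$ and an automaton $(S,f)$.

\subsection*{Cells and tapes}
A \emph{letter} is a pair consisting of a state and one of the four \emph{marks} first, last, odd, even. Let $q=3|S|+2k$. The \emph{colours} are the letters together with $q-1$ further symbols $\gamma_1,\dots,\gamma_{q-1}$. Let $r$ be the number of colours, let $\nu$ be a bijection from the colours to $[r]$, and for each colour $\sigma$ put
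\[
M=r+k+2,\quad p=2M+2,\quad N=3Mp,\quad m_\sigma=M+1+\nu(\sigma),\quad N_\sigma=N-\nu(\sigma).
\]
Then $M+2\le m_\sigma<2M$ and $m_\sigma+(m_\sigma-1)p<2Mp\le N_\sigma<N$.

Let $M\le m<2M$ and $m+(m-1)p\le N'\le N$. The \emph{full unit} of type $(m,N')$ has $N'$ vertices. Of these, $m$ form the \emph{spine} and the others are \emph{pages}. Its edges are all $k$-sets containing at most one page. The \emph{units} of type $(m,N')$ are the following spanning subhypergraphs.
\begin{itemize}
\item If $k\ge3$, the only unit is the full unit.
\item If $k=2$, a unit consists of a path $v_1\dots v_m$ through the spine, with each page \emph{attached} to one edge of this path, that is, joined to both its ends. At least $p$ pages must be attached to each edge of the path.
\end{itemize}
As \emph{terminals} of a unit we may select two pages, which for $k=2$ must be attached to the first and the last edge of the path.

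A (\emph{full}) \emph{cell} of colour $\sigma$ is a (full) unit of type $(m_\sigma,N_\sigma)$. For each colour fix a cell $P_\sigma$, with spine ordered as $v_1,\dots,v_{m_\sigma}$ and with a first and a second terminal. A full cell contains a copy of $P_\sigma$ with any prescribed order of the spine and any two prescribed pages as terminals.

The \emph{strip} of a word $\sigma_1\dots\sigma_\ell$ of colours arises from disjoint copies of $P_{\sigma_1},\dots,P_{\sigma_\ell}$ by identifying the second terminal of each with the first terminal of the next. The identified vertices are \emph{joints}. Making all cells full gives the \emph{full strip}. Give the letters class $0$ and $\gamma_i$ class $i$ in $\mathbb Z/q\mathbb Z$. A word is \emph{regular} if the class increases by one at every step, or decreases by one at every step.

The (\emph{full}) \emph{tape} with letters $\lambda_1,\dots,\lambda_L$ is the (full) strip of the word
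\[
\lambda_1\gamma_1\dots\gamma_{q-1}\ \lambda_2\gamma_1\dots\gamma_{q-1}\ \dots\ \lambda_L\gamma_1\dots\gamma_{q-1}.
\]
Each of its $L$ blocks of $q$ cells is a \emph{site}, and has the state and the mark of its letter. The $q-1$ joints between the cells of a site $i$ are its \emph{ports}. In their order along the tape we name them
\[
x^1_a(i)\ \ (a\in S),\quad x^2_a(i)\ \ (a\in S),\quad x^3_a(i)\ \ (a\in S),\quad y_2(i),\dots,y_k(i),\quad \kappa_1(i),\dots,\kappa_k(i).
\]
For sites $i$ and $j$, possibly on different tapes, and for $\rho\in[3]$ and $a\in S$, put
\[
E^\rho_a(i,j)=\{x^\rho_a(i),y_2(j),\dots,y_k(j)\},\qquad E^3_\bot(i,j)=\{v_2,\dots,v_k,y_2(j)\},
\]
where $v_2,\dots,v_k$ are taken from the spine of the last cell of site $i$. For sites $i_1,\dots,i_k$ put $T(i_1,\dots,i_k)=\{\kappa_1(i_1),\dots,\kappa_k(i_k)\}$.

\subsection*{Rules}
A \emph{rule} is a disjoint union of tapes together with some \emph{cross edges}, of one of the following forms. All choices of letters are allowed unless stated otherwise.
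\begin{enumerate}[label=(R\arabic*)]
\item One tape with sites $1,2,3,4$ and the cross edge $E^3_a(1,4)$, where $a$ is the state of site~$1$.
\item Two tapes with single sites $1$ and $1'$, and the cross edges $E^3_a(1,1')$ and $E^\rho_a(1,1')$, for some $a\in S$ and $\rho\in[2]$.
\item Two tapes with sites $1,2$ and $1',2'$, and, for some $a,b\in S$, the cross edges
\[
E^1_a(1,1'),\quad E^2_a(1,1'),\quad E^3_{f(a,b)}(1,2'),\quad E^1_b(2,2'),\quad E^2_b(2,2').
\]
\item For some $\alpha\in[k]$, a tape with two sites $i_\alpha,i_\alpha'$ (in this order), and a tape with a single site $i_\beta$ for each $\beta\in[k]\setminus\{\alpha\}$. The cross edges are $T(i_1,\dots,i_\alpha,\dots,i_k)$ and $T(i_1,\dots,i'_\alpha,\dots,i_k)$. If $i_\alpha$ is marked even, then all $i_\beta$ with $\beta<\alpha$ must be marked first. Otherwise they must all be marked last.
\end{enumerate}
Every cross edge of a rule meets all tapes of that rule. A rule stays connected when any one edge is deleted.

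\subsection*{Anomalies and fans}
The following $k$-graphs are the \emph{anomalies}.
\begin{enumerate}[label=(A\arabic*)]
\item The units of type $(m_\sigma,N_\sigma+1)$, for every colour $\sigma$.
\item For $k\ge3$, the unions of two cells with distinct, intersecting vertex sets, except when the intersection is a single vertex that is a page of both. For $k=2$, two units of type $(M,M+(M-1)p)$ glued at both terminals.
\item The strips of the words of length three that are not regular.
\end{enumerate}
Each anomaly is a connected union of units. Fix one vertex of each anomaly as its \emph{handle}. The \emph{alarm} of an anomaly consists of $k$ disjoint copies of it and one further edge formed by their $k$ handles.

Next we define \emph{fans} $W_j(u)$ for $j\in[k]$. For $j<k$, the fan is a union of $u$ simplices, any two of which intersect in the same $j$-set. This set is the \emph{core}, and the remainders of the simplices are the \emph{petals}. For $j=k$, take two edges $g,g'$ with $|g\cap g'|=k-1$. Add $p$ vertices that each form a simplex with $g'$, and $u$ vertices that each form a simplex with $g$. The last $u$ vertices are the petals, and the rest is the core. A core has at most $p+k+1$ vertices. The \emph{handle} of a fan is a fixed vertex of the core, chosen in $g\cap g'$ if $j=k$.

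\subsection*{The $k$-graph $F$}
Let $\mu$ be the largest number of vertices of a cell, rule, or alarm, and let
\[
s=(p+k+1)(\mu+1)+2N^k+2 .
\]
A \emph{package} is a disjoint union of $W_1(s),\dots,W_k(s)$. Let $d$ be its number of vertices, and call these vertices its \emph{positions}. The \emph{reservoir} is the disjoint union of $kd$ \emph{spare} packages and of one \emph{group} for each $k$-tuple of positions. This group consists of $k$ disjoint packages and one further edge, its \emph{link}, which meets the $i$th package in the $i$th position of the tuple. In particular, for each $j$ the reservoir has a component consisting of $k$ copies of $W_j(s)$ and an edge through their handles. We call it the alarm of $W_j(s)$.

The \emph{body} $F^\circ$ is the disjoint union of the reservoir and the following \emph{parts}:
\begin{itemize}
\item one copy of every cell, of every rule, and of the alarm of every anomaly;
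\item $D$ further copies of $P_{\gamma_1}$, called the \emph{ballast}, where $D-3$ is the number of vertices of the body outside the ballast.
\end{itemize}
The \emph{handles} of the body are those of its anomalies and fans, one spine vertex of each part that is a cell, and one vertex of each rule.

To obtain $F$, add a new vertex $z$, the \emph{root}. For each handle $v$ add an edge consisting of $z$, $v$, and $k-2$ new vertices. Finally add the \emph{pendant edge}, consisting of $z$ and $k-1$ new vertices. Then $F$ is connected, and it can be computed from $k$ and $(S,f)$.

\begin{observation}\label{obs:tw}
If $k=2$, then $F$ has tree-width two.
\end{observation}

\begin{proof}
Since $F$ contains a triangle, only the upper bound is needed. Gluing graphs of tree-width at most two along a vertex or an edge preserves this bound. We may therefore discard vertices of degree two whose neighbours are adjacent. In a unit, discard the non-terminal pages and then $v_1$ and $v_m$. What remains is a path between the terminals through $v_2,\dots,v_{m-1}$. In this way cells and anomalies become paths or cycles. By the order of the ports, each rule becomes a path with a chord, or two paths joined by non-crossing edges. All these graphs are outerplanar.

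Cells and rules are joined to $z$ by bridges. An alarm together with $z$ consists of a triangle and two anomalies glued to it at their handles.

A fan $W$ with handle $v$ becomes a forest when $v$ is deleted. So it has tree-width at most two, even after adding an edge $vx$. Consider two fans with handles $v,v'$ that are joined by a link $xx'$. Together with $z$ they form a subgraph of the graph obtained by gluing $W+vx$ and $W'+v'x'$ to the cycle $zvxx'v'$ along $vx$ and $v'x'$ (or along a vertex, if $x=v$ or $x'=v'$). All other fans are joined to $z$ by bridges.
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:kari}, Observation~\ref{obs:tw}, and the next two propositions.

\begin{proposition}\label{prop:up}
If the automaton is mortal, then $M_F(n)=O(1)$.
\end{proposition}

\begin{proposition}\label{prop:low}
If the automaton is immortal, then $M_F(n)=\Omega(n^k)$.
\end{proposition}

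\section{Proof of Proposition~\ref{prop:up}}\label{sec:up}

Suppose that there is no good word of length $L_0$. Put $h=|V(F)|$ and $\ell=(L_0+1)q$, and choose integers
\[
h,\ell\ll\Delta\ll\Gamma_2\ll\Gamma_1\ll\Gamma\ll n_0 .
\]
On fewer than $n_0$ vertices the running time is at most $n_0^k$. So let $(H_t)_{t\ge0}$ be an $F$-process on a set $V$ of at least $n_0$ vertices, and assume for a contradiction that its running time exceeds $2\Gamma$. Then some edge is born at every time in $[2\Gamma]$.

\begin{observation}\label{obs:clique}
There is no clique with $h$ vertices in $H_{2\Gamma-2}$.
\end{observation}

\begin{proof}
Let $X$ be such a clique. Given a $k$-set $g$ containing some $x\in X$, map the root to $x$, the pendant edge to $g$, and the other $h-k$ vertices of $F$ into $X\setminus g$. This shows that $g\in E(H_{2\Gamma-1})$. Any other $k$-set $g$ is then the only possible non-edge in $X\cup g$. Hence $H_{2\Gamma}$ is complete, a contradiction.
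\end{proof}

We say that a vertex $v\ne w$ is \emph{tied} to $w$ in $H_t$ if for every set $X$ of at most $h$ vertices there is an edge $g\supseteq\{v,w\}$ of $H_t$ with $g\setminus\{v,w\}$ disjoint from $X$. For $k=2$ this just means that $vw$ is an edge. The next observation allows us to work with the body alone.

\begin{observation}\label{obs:tie}
Let $\varphi$ be an embedding of $F$ in $H_t$ with image $B$, and let $w=\varphi(z)$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item Every $k$-set that meets $B$ exactly in $w$ is an edge of $H_{t+1}$. The images of the handles and all vertices outside $B$ are tied to $w$ in $H_{t+1}$.
\end{enumerate}
Now let $t'\ge t+1$ and let $\psi\colon V(F^\circ)\to V\setminus\{w\}$ be injective. ``Tied'' means tied to $w$ in $H_{t'}$.
\begin{enumerate}[label=\upshape(\arabic*),start=2]
\item If $\psi$ embeds $F^\circ-e$ in $H_{t'}$ and maps all handles to tied vertices, then $\psi(e)\in E(H_{t'+1})$.
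\item Suppose that $\psi$ embeds $F^\circ$ in $H_{t'}$ and maps all handles, except possibly $v$, to tied vertices. Then every $k$-set $g\ni w$ that meets the image of $\psi$ exactly in $\psi(v)$ is an edge of $H_{t'+1}$. In particular, $\psi(v)$ is tied to $w$ in $H_{t'+1}$. If $\psi(v)$ is tied already, then also every $k$-set $g\ni w$ avoiding the image of $\psi$ is an edge of $H_{t'+1}$.
\end{enumerate}
\end{observation}

\begin{proof}
Each vertex of $F$ other than $z$ and outside the body lies in only one edge. Moving the vertices of this kind in one edge to arbitrary vertices outside $B$ proves~(1). For~(2) and~(3), extend $\psi$ by $z\mapsto w$. In~(3), map the edge at the handle $v$, or the pendant edge, to $g$. Then embed the remaining edges at the root one at a time, using the ties for the handles and~(1) for the pendant edge.
\end{proof}

By~(1) and~(2), any part of $F$ can now be applied as a rule anywhere outside $B$. To apply rules that meet $B$ we need room to move other parts out of the way.

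\begin{lemma}\label{lem:res}
Let $\varphi$ be an embedding of $F$ in $H_t$, and let $R$ be the image of the reservoir. Then $R$ is a clique in $H_{t+4}$, and all its vertices are tied to $\varphi(z)$ in $H_{t+5}$.
\end{lemma}

\begin{proof}
An \emph{arrangement} at time $t'\ge t+1$ is an embedding of the reservoir in $H_{t'}[R]$ that maps all handles to vertices tied to $\varphi(z)$. The restriction of $\varphi$ is an arrangement at time $t+1$. A $k$-set is \emph{transversal} if it meets $k$ distinct packages. We use the following fact.
\begin{equation}\label{eq:star}
\parbox{0.85\textwidth}{Given an arrangement at time $t'$, every transversal $k$-set within its spare packages is an edge of $H_{t'+1}$.}
\end{equation}
Indeed, let the $k$ packages in question take the place of the group with the matching link, declare the packages of that group spare, and apply Observation~\ref{obs:tie}(2) with $\varphi$ on the rest of the body.

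Apply~\eqref{eq:star} to $\varphi$. Any $k$ given packages meet at most $k$ groups, and there are $kd\ge k^2+k$ spare packages. So at time $t+2$ we can exchange these groups for spare packages other than the given ones. This yields an arrangement in which the given packages are spare. By~\eqref{eq:star}, all $k$-sets that are transversal for the original packages are edges of $H_{t+3}$. In particular, every permutation of the packages gives an arrangement at time $t+3$.

Let $g\subseteq R$ be any $k$-set. Permute the packages so that all those meeting $g$ are spare. Split the spare packages into $k$ batches of size $d$, each containing at most one package that meets $g$. Index the positions, and the packages of each batch, by $\mathbb Z/d\mathbb Z$. Within each batch, form new packages as follows: position $a$ of the $i$th new package is position $a$ of the $(i+a)$th old one. The edges of the new packages are transversal for the old ones, and the set of handles is unchanged. So this is an arrangement at time $t+3$. In it $g$ is a transversal set within the spare packages, whence $g\in E(H_{t+4})$.

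Finally, interchange an arbitrary non-handle vertex of the clique $R$ with a handle and apply Observation~\ref{obs:tie}(3).
\end{proof}

\begin{lemma}\label{lem:exp}
Let $t\le\Gamma+\Delta$, let $\varphi$ be an embedding of $F$ in $H_t$, and let $w=\varphi(z)$. Then $H_t-w$ contains
\begin{enumerate}[label=\upshape(\arabic*)]
\item no $3h$ disjoint copies of one anomaly or of one fan $W_j(s)$, and
\item no fan $W_j(3h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the image of $\varphi$. In both cases we find a clique that contradicts Observation~\ref{obs:clique}.

(1) At least $h$ of the copies avoid $B$. Any $k$ of them can take the place of the corresponding alarm. By Observation~\ref{obs:tie}, their handles form a clique in $H_{t+2}$.

(2) Suppose there is such a fan, with core $X$. At least $2h$ of its petals avoid $B$, and we call these \emph{fresh}. Let $R$ be the image of the reservoir. Consider the following injections of the body. One fan $W_j(s)$ of the reservoir is mapped to the union of $X$ and $s$ fresh petals. The rest of the reservoir, and all parts whose image under $\varphi$ meets $X$, are mapped into $R\setminus X$. All other parts are mapped by $\varphi$. There is enough room in $R\setminus X$, because
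\[
|R|-s+(p+k+1)\mu\le|R|-(p+k+1)\le|R\setminus X| .
\]
First take the fan from a spare package. By Lemma~\ref{lem:res}, we obtain an embedding of the body in $H_{t+5}$ in which every handle, except possibly that of our fan, is tied to $w$. By Observation~\ref{obs:tie}(3), this last handle is tied to $w$ in $H_{t+6}$.

We now construct sets $R\setminus X=R_0\subsetneq R_1\subsetneq\dots\subsetneq R_h$ such that $R_i$ is a clique in $H_{t+6+i}$ and arises from $R_{i-1}$ by adding one vertex of a fresh petal. All their vertices are tied to $w$. Given $R_i$ with $i<h$, choose $s\le h$ fresh petals disjoint from $R_i$, and a vertex $x$ in one of them. Let $g\subseteq R_i$ be a $(k-1)$-set. Use an injection as above with $R_i$ in place of $R\setminus X$, taking the fan from a group whose link passes through the position of $x$, and mapping the other vertices of this link to $g$. Only the link can be missing, so $g\cup\{x\}\in E(H_{t+7+i})$ by Observation~\ref{obs:tie}(2). Thus $R_{i+1}=R_i\cup\{x\}$ is as required, and $|R_h|\ge h$.
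\end{proof}

These forbidden configurations limit the ways in which many copies of $F$ can overlap.

\begin{lemma}\label{lem:sun}
Let $\varphi_1,\dots,\varphi_{4h}$ be embeddings of $F$ in $H_\Gamma$ that form a sunflower with kernel $K$. Then $K$ contains the root, the reservoir, and all alarms. Moreover, every cell that is a part or belongs to a rule is contained in $K$ or disjoint from $K$.
\end{lemma}

\begin{proof}
If $z\notin K$, then $\varphi_i(z)$ lies outside the image of $\varphi_j$ whenever $i\ne j$. By Observation~\ref{obs:tie}(1), these $4h$ vertices form a clique in $H_{\Gamma+1}$, which is impossible. So $z\in K$.

Let $P$ be a unit with $V(P)\subseteq V(F^\circ)$ that is embedded in $H_{\Gamma+4}$ by every $\varphi_i$. We do not require $P\subseteq F$. We claim that $V(P)$ is contained in $K$ or disjoint from it. Suppose not. If a simplex of $P$ has exactly $j\in[k-1]$ vertices in $K$, then its images form a fan $W_j(4h)$, contrary to Lemma~\ref{lem:exp}(2). So there is no such simplex. We find a fan $W_k(3h)$ instead, which is again a contradiction.

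Suppose first that the spine lies in $K$. Then some page $x\notin K$ forms a simplex with an edge $g$ in the spine. Take another edge $g'$ in the spine with $|g\cap g'|=k-1$, and $p$ pages forming simplices with $g'$. The images of all these under $\varphi_1$, apart from $x$, serve as the core. The vertices $\varphi_i(x)$ with $i\ge2$ serve as petals.

Now suppose that some spine vertex is not in $K$. We find a vertex $v\notin K$ and edges $g,g'\subseteq K$ with $|g\cap g'|=k-1$, each of which forms a simplex with $v$. The $4h\ge3h+p$ images of $v$ then complete the fan.
\begin{itemize}
\item Let $k\ge3$. Two spine vertices outside $K$ and any vertex of $P$ in $K$ would lie in a simplex of the excluded kind. So exactly one spine vertex $v$ is outside $K$, and we choose $g,g'$ in the rest of the spine.
\item Let $k=2$. If the spine avoided $K$, a page in $K$ would lie in a triangle of the excluded kind. So the spine has an edge $vv'$ with $v\notin K$ and $v'\in K$. All pages attached to it lie in $K$. For two such pages $x,x'$, take $g=v'x$ and $g'=v'x'$.
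\end{itemize}
This proves the claim, and with it the statement about cells.

Each anomaly in an alarm is a connected union of units, so it is contained in $K$ or disjoint from $K$. The same holds for the reservoir: it has at least $N$ vertices, so by Lemma~\ref{lem:res} any two of them lie in a unit to which the claim applies. In both cases, being disjoint from $K$ would contradict Lemma~\ref{lem:exp}(1).
\end{proof}

A \emph{cell path} is a sequence of copies $C_1,C_2,\dots$ of cells with distinct vertex sets, in which $C_i$ and $C_j$ intersect if and only if $|i-j|\le1$. The next lemma is the only place where mortality is used.

\begin{lemma}\label{lem:path}
Let $B$ be the image of an embedding of $F$ in $H_\Gamma$. If $C_1,\dots,C_\ell$ is a cell path in $H_\Gamma-B$ with vertex set $U$, then $H_{\Gamma+\Delta}[U]$ contains an anomaly.
\end{lemma}

\begin{proof}
Starting from $H_\Gamma[U]$, insert $k$-subsets of $U$ one at a time, as long as some insertion creates a new copy of a cell or a rule. Call the result $G$. There are at most $(\ell N)^k$ insertions, so $G\subseteq H_{\Gamma+\Delta}$ by Observation~\ref{obs:tie}(1) and~(2). Assume that $G$ contains no anomaly.

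\smallskip
\emph{Step 1: $G$ contains the full cell on each $C_i$.} Only $k=2$ needs an argument. If more than $p$ pages are attached to an edge of the spine, moving one of them to an adjacent edge yields another cell of the same colour and requires just one new edge. That edge is therefore in $G$. There are more than $(m_\sigma-1)p$ pages, so a surplus page can be brought to any edge of the spine by such moves. Hence any page can be moved to an adjacent edge, and by repeating this we see that every page is adjacent to the entire spine.

Consequently every Hamilton path $v_1\dots v_m$ of the spine in $G$ is the spine of a cell. For $i<m$, the path $v_i\dots v_1v_{i+1}\dots v_m$ requires only the edge $v_1v_{i+1}$, so this edge is in $G$. Thus an end of a Hamilton path of the spine is adjacent to all other spine vertices, and every spine vertex is such an end.

\smallskip
\emph{Step 2: consecutive cells share exactly one vertex, which is a page of both.} For $k\ge3$ this is the absence of~(A2). Let $k=2$. Suppose that a spine vertex $v$ of $C_i$ has a neighbour $x$ outside $C_i$. Then $x$ can replace a page attached to a spine edge $vv'$, so $xv'\in E(G)$. This gives an anomaly~(A1). Hence spine vertices have no neighbours outside their cell.

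Let $C,C'$ be consecutive cells with spines $A,A'$. Their vertex sets differ, so $A\cap A'=\varnothing$. If a vertex of $A$ lies in $C'$, then $A'\subseteq V(C)$ and the cells share at least two vertices. The same holds with $C$ and $C'$ interchanged. It therefore suffices to exclude two common vertices $x,x'$. Given these, choose $M$ vertices from each of $A\setminus\{x,x'\}$ and $A'\setminus\{x,x'\}$ as spines, take $x,x'$ as terminals, and choose the remaining pages greedily from $C$ and $C'$. This is possible since~(A2) has fewer than $2Mp$ vertices, and each cell has at least $2Mp$. We obtain~(A2), a contradiction.

\smallskip
\emph{Step 3: the automaton fails.} By Steps 1 and 2, the cells form a full strip in $G$. As~(A3) is absent and $q\ge3$, its word is regular. After reversing it if necessary, we find in $G$ a full tape with sites $1,\dots,L_0$. Define $c(i,j)$ by~\eqref{eq:c} from the states of these sites.

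By induction on $j-i$, if $c(i,j)\ne\bot$ then $E^\rho_{c(i,j)}(i,j)\in E(G)$ for all $\rho\in[3]$. Indeed, the edge with $\rho=3$ is supplied by~(R1) if $j=i+3$. Otherwise it is supplied by~(R3), applied to the sites $i,i+1$ and $j-1,j$. These span disjoint tapes because $j-1\ge i+3$. The edges with $\rho\in[2]$ are then supplied by~(R2).

The word of states is not good, so we may choose $c(i,j)=\bot$ with $j-i$ minimal. Apply~(R3) once more, with every possible order of the spine $A$ of the last cell of site $i$. It follows that $y_2(j)$ forms an edge with every $(k-1)$-subset of $A$. So this cell has an additional page, and $G$ contains~(A1), a contradiction.
\end{proof}

A \emph{used cell} is the image, under an embedding of $F$ in $H_\Gamma$, of a cell that is a part or belongs to a rule. We identify used cells that have the same vertex set. The \emph{clusters} are the classes of the finest partition of $V$ in which every used cell lies within one class.

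\begin{lemma}\label{lem:cluster}
Every cluster has at most $\Gamma_2$ vertices.
\end{lemma}

\begin{proof}
Suppose that a vertex lies in more than $\Delta$ used cells. By the pigeonhole principle and Observation~\ref{obs:sun}, $4h$ of them are the images of a single cell $P$ of $F$ under embeddings that form a sunflower. The images have a common vertex, so $P$ meets the kernel. By Lemma~\ref{lem:sun} it is contained in the kernel, and the images coincide, a contradiction.

Hence the intersection graph of the used cells has maximum degree at most $N\Delta$. If a cluster has more than $\Gamma_2$ vertices, this graph contains a shortest path on $4h^2(\ell+1)$ vertices. Such a path is induced, so it is a cell path. It contains $4h^2$ pairwise vertex-disjoint cell paths with $\ell$ cells each. At least $3h^2$ of them avoid the image of a fixed embedding of $F$ in $H_\Gamma$. By Lemma~\ref{lem:path}, each of these spans an anomaly in $H_{\Gamma+\Delta}$. There are at most $h$ anomalies, so one occurs $3h$ times, contrary to Lemma~\ref{lem:exp}(1).
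\end{proof}

Let $g$ be an edge born at a time $t$ with $2\le t\le\Gamma$. A \emph{predecessor} of $g$ is an edge that is born at time $t-1$ and is contained in the union of the clusters meeting $g$. We call $t$ \emph{bad} if some edge born at time $t$ has no predecessor.

\begin{lemma}\label{lem:bad}
There are at most $\Delta$ bad times.
\end{lemma}

\begin{proof}
Suppose otherwise. For each bad time $t$, choose an edge $g_t$ born at time $t$ without a predecessor. Choose also $e_t\in E(F)$ and an embedding $\varphi_t$ of $F-e_t$ in $H_{t-1}$ with $\varphi_t(e_t)=g_t$. By Observation~\ref{obs:sun}, there are $4h$ bad times for which $e_t$ is the same edge $e$ and the maps $\varphi_t$ form a sunflower, with kernel $K$ say. Let $t_1$ be the first and $t$ the last of these times, so that $t\ge t_1+3$. Write $\varphi=\varphi_{t_1}$ and $\psi=\varphi_t$.

The edges $g_{t_1}$ and $g_t$ differ, so $e\not\subseteq K$. By Lemma~\ref{lem:sun}, we have $z\in K$, and $e$ belongs neither to the reservoir nor to an alarm. Three cases remain. In each we apply Observation~\ref{obs:tie} to the embedding $\varphi$ of $F$ in $H_{t_1}$.

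\emph{The edge $e$ contains the root.} Then $g_t$ contains $\varphi(z)$. It either avoids $\varphi(V(F^\circ))$ or meets it only in the image of a handle. By Observation~\ref{obs:tie}(3) we get $g_t\in E(H_{t_1+2})$, a contradiction.

\emph{The edge $e$ belongs to a cell $P$, which is a part or lies in a rule.} By Lemma~\ref{lem:sun}, $P$ is disjoint from $K$. So $\psi(P)$ avoids the image of $\varphi$, and it can take the place of the part isomorphic to $P$. If $\psi(P-e)\subseteq H_{t-2}$, then Observation~\ref{obs:tie}(2) gives $g_t\in E(H_{t-1})$, which is false. Hence some edge of the used cell $\psi(P)$ is born at time $t-1$. It is a predecessor of $g_t$, a contradiction.

\emph{The edge $e$ is a cross edge of a rule $C$.} The map that equals $\psi$ on $C$ and $\varphi$ on the rest of the body is injective. It sends the handle of $C$ either to its image under $\varphi$ or outside the image of $\varphi$, so all handles are tied to $\varphi(z)$ in $H_{t_1+1}$. As before, it follows that some edge of $\psi(C)$ is born at time $t-1$. Each tape of $C$ is mapped into a single cluster, and $e$ meets every tape of $C$. So this edge is a predecessor of $g_t$, a contradiction.
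\end{proof}

By Lemma~\ref{lem:bad}, there are $\Gamma_1$ consecutive times between $2$ and $\Gamma$, none of which is bad. Take an edge $g$ born at the last of them, then a predecessor of $g$, then a predecessor of that edge, and so on. This produces $\Gamma_1$ distinct edges, all contained in the union of the at most $k$ clusters that meet $g$. By Lemma~\ref{lem:cluster}, this union contains at most $(k\Gamma_2)^k<\Gamma_1$ sets of size $k$. This contradiction completes the proof. \qed

\section{Proof of Proposition~\ref{prop:low}}\label{sec:low}

Let $n$ be large, and let $L$ be the largest odd integer with $kLqN+D\le n$. Choose a good word $a_1\dots a_L$, and define $c(i,j)$ by~\eqref{eq:c}. Take $k$ disjoint full tapes with sites $1,\dots,L$, where site $i$ has state $a_i$. Site $1$ is marked first, site $L$ is marked last, and every other site is marked with its parity. Within each tape add the \emph{state edges}
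\[
E^\rho_{c(i,j)}(i,j)\qquad\text{for all }\rho\in[3],\ i\ge1,\text{ and }i+3\le j\le L .
\]
For $\mathbf i=(i_1,\dots,i_k)\in[L]^k$, let $T(\mathbf i)$ be the $k$-set $T(i_1,\dots,i_k)$ with the site $i_\alpha$ taken on the $\alpha$th tape. We call these sets \emph{clock edges}.

Define a graph on $[L]^k$ as follows. Join $\mathbf i$ to the tuple obtained by increasing $i_\alpha$ by one if either $i_\alpha$ is even and $i_\beta=1$ for all $\beta<\alpha$, or $i_\alpha$ is odd and $i_\beta=L$ for all $\beta<\alpha$. This is the reflected Gray code: it is a path through all of $[L]^k$ from $(1,\dots,1)$ to $(L,\dots,L)$. Indeed, by induction each layer with fixed last coordinate is such a path, consecutive layers are joined alternately at their two ends, and $L$ is odd. Write the path as $\mathbf i_0,\mathbf i_1,\dots,\mathbf i_{L^k-1}$.

For $0\le t<L^k$, let $J_t$ consist of the tapes, the state edges, and $T(\mathbf i_0),\dots,T(\mathbf i_t)$. Let $H_t$ be the $n$-vertex $k$-graph obtained from the disjoint union of $J_t$, a clique $Q$ on $D-3$ vertices, and isolated vertices, by adding a vertex $w$ together with all $k$-sets containing $w$. We show that the $F$-process on $H_0$ begins with $H_0,H_1,\dots,H_{L^k-1}$. This gives $M_F(n)\ge L^k-1=\Omega(n^k)$.

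The \emph{cells of $J_t$} are the full cells of its $k$ tapes. Their spines are pairwise disjoint, and two of them share at most one vertex, which is a page of both. State edges and clock edges consist of ports, and none of them lies within a cell. Therefore
\begin{equation}\label{eq:J1}
\text{an edge of $J_t$ that meets the spine of a cell is an edge of that cell.}
\end{equation}
The state edges and clock edges form a $k$-partite $k$-graph: put the ports $x^\rho_a$ and $\kappa_1$ in the first class, and the ports $y_\alpha$ and $\kappa_\alpha$ in the $\alpha$th. So every simplex of $J_t$ contains a spine vertex. By~\eqref{eq:J1} it lies in a cell, and it has at most one page. Consequently every vertex lies in at most $2N^k$ simplices, and
\begin{equation}\label{eq:J2}
\text{an edge of $J_t$ that lies in more than $2M$ simplices is contained in a spine.}
\end{equation}

\begin{lemma}\label{lem:rigid}
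Let $P$ be a unit, $e\in E(P)$, and $\varphi$ an embedding of $P-e$ in $J_t$. Then $\varphi$ maps $P$ into a cell of $J_t$, with the spine going into the spine, and $\varphi(e)\in E(J_t)$. If $P$ is a cell, then it is mapped onto a cell of the same colour, and spine onto spine.
\end{lemma}

\begin{proof}
Every edge $g\ne e$ within the spine of $P$ lies in at least $p-1>2M$ simplices of $P-e$. By~\eqref{eq:J2}, it is mapped into a spine. These edges connect the spine of $P$, which is thus mapped into a single spine, unless $k=2$ and $e=vv'$ is an edge of the spine.

In that case one end of $e$, say $v$, lies in another edge of the spine, so $\varphi(v)$ belongs to the spine $A$ of a cell $C$. The vertices $\varphi(v)$ and $\varphi(v')$ have $p$ common neighbours, all in $C$. A page of $C$ has fewer than $2M$ neighbours in $C$, and a vertex outside $C$ can only be adjacent to the at most two joints of $C$. Hence $\varphi(v')\in A$, and again the whole spine is mapped into $A$.

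Each page of $P$ shares an edge of $P-e$ with a spine vertex, so by~\eqref{eq:J1} it is mapped into the same cell. That cell is full, so it contains the edge $\varphi(e)$. Finally, if $P$ has colour $\sigma$ and the target has colour $\sigma'$, then $m_\sigma\le m_{\sigma'}$ and $N_\sigma\le N_{\sigma'}$. This forces $\sigma=\sigma'$.
\end{proof}

\begin{lemma}\label{lem:absent}
If $Z$ is an anomaly or a fan $W_j(s)$, and $e\in E(Z)$, then $Z-e$ does not embed in $J_t$.
\end{lemma}

\begin{proof}
For anomalies we apply Lemma~\ref{lem:rigid} to their units. An embedding of~(A1) would give a colour $\sigma'$ with $m_\sigma\le m_{\sigma'}$ and $N_\sigma<N_{\sigma'}$, and there is none. For $k\ge3$, the two cells of~(A2) would be mapped onto distinct cells of $J_t$, which cannot intersect in the required way. For $k=2$, the two spines of~(A2) have $2M$ vertices in total, so they would be mapped into distinct cells, and both cells would contain both terminals. The cells of~(A3) would be mapped onto three consecutive cells of a tape, whose word is regular.

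Let $Z=W_j(s)$. If $j<k$, or if $j=k$ and $e\ne g$, then the handle lies in at least $s-1>2N^k$ simplices of $Z-e$, which is too many. If $j=k$ and $e=g$, then $g'$ lies in $p$ simplices of $Z-e$. By~\eqref{eq:J2} the handle is mapped into a spine. But it shares an edge with each of $s>N$ petals, contrary to~\eqref{eq:J1}.
\end{proof}

Now let $t<L^k-1$, let $e\in E(F)$, and let $\varphi$ be an embedding of $F-e$ in $H_t$. We claim that
\begin{equation}\label{eq:goal}
\varphi(e)\in E(H_t)\qquad\text{or}\qquad\varphi(e)=T(\mathbf i_{t+1}).
\end{equation}

First we show that $\varphi(z)=w$. Suppose not, and consider each of the $D$ ballast cells together with the edge joining its handle to the root. These connected $k$-graphs pairwise share only $z$. So at least $D-2>|Q|$ of them do not contain $e$ and are embedded in $H_t-w$. One of these is therefore embedded in $J_t$. By Lemma~\ref{lem:rigid}, its cell is mapped onto a cell of $J_t$, with the handle in the spine. By~\eqref{eq:J1}, the vertex $\varphi(z)$ lies in that cell as well, contradicting injectivity.

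Thus $\varphi(z)=w$, and~\eqref{eq:goal} holds if $z\in e$. Otherwise $e$ is an edge of the body. Cells, rules, anomalies, and fans stay connected when an edge is deleted, so each of them is mapped into $Q$ or into $J_t$. By Lemma~\ref{lem:absent}, all anomalies and fans are mapped into the clique $Q$. This proves~\eqref{eq:goal} if $e$ belongs to an alarm or to the reservoir. If $e$ belongs to a cell that is a part or lies in a rule, then~\eqref{eq:goal} follows from Lemma~\ref{lem:rigid}.

It remains to consider a cross edge $e$ of a rule that is mapped into $J_t$. By Lemma~\ref{lem:rigid}, each tape of the rule is mapped onto consecutive cells of the same colours. The order of the colours $\gamma_i$ fixes the direction. So sites are mapped to sites with the same letter, and ports to ports with the same name. We go through the rules.
\begin{itemize}
\item In~(R1), $\varphi(e)$ has the form $E^3_{a_i}(i,i+3)$, which is a state edge.
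\item In~(R2), the other cross edge is mapped to a state edge. Hence so is $e$.
\item In~(R3), at least one of $E^1_a(1,1')$, $E^2_a(1,1')$ and at least one of $E^1_b(2,2')$, $E^2_b(2,2')$ is mapped to a state edge. So the sites of the rule are mapped to sites $i,i+1$ and $j-1,j$ of one tape, with $j\ge i+4$, $a=c(i,j-1)$, and $b=c(i+1,j)$. Then $f(a,b)=c(i,j)\ne\bot$, and all five cross edges are mapped to state edges.
\item In~(R4), the other cross edge is mapped to some $T(\mathbf i_{t'})$ with $t'\le t$. By the condition on the marks, $\varphi(e)=T(\mathbf i)$ for a neighbour $\mathbf i$ of $\mathbf i_{t'}$ on the path.
\end{itemize}
This proves~\eqref{eq:goal}.

Conversely, $T(\mathbf i_t)$ and $T(\mathbf i_{t+1})$ are the cross edges of a copy of a rule~(R4) on our tapes. Map the root to $w$, and the ballast to cells of colour $\gamma_1$ in sites not used by this copy. Map the rest of the body into $Q$, and the remaining vertices of $F$ to arbitrary unused vertices. This gives a copy of $F$ in which only $T(\mathbf i_{t+1})$ is missing from $H_t$. So the process passes from $H_t$ to $H_{t+1}$, as claimed. \qed

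\section{Proof of Corollary~\ref{cor}}\label{sec:cor}

For~(1), take $k=2$ and the automaton with $S=\{a\}$ and $f(a,a)=a$. It is immortal, so Observation~\ref{obs:tw} and Proposition~\ref{prop:low} apply.

For~(2), we first show that one can decide, given a $k$-graph $F$ and an integer $m$, whether $\sup_nM_F(n)\le m$. Put $n_0=k$ and $n_{t+1}=|V(F)|+|E(F)|\,n_t$. By induction on $t$, for every $F$-process and every edge $g$ of $H_t$, there is a set $U$ of at most $n_t$ vertices such that the process on $H_0[U]$ contains $g$ at time $t$. If $g$ is born at time $m+1$, then by monotonicity it cannot appear earlier in the smaller process. So if any $F$-process has running time greater than $m$, then so does one on at most $n_{m+1}$ vertices. This can be checked by a finite search.

If~(2) failed for some computable $\Phi$, then applying this test with $m=\Phi(|V(F)|)$ would decide whether $M_F(n)$ is bounded, contrary to Theorem~\ref{thm:main}. \qed

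\begin{thebibliography}{99}

\bibitem{BKPS} J. Balogh, G. Kronenberg, A. Pokrovskiy, and T. Szab\'o, \emph{The maximum length of $K_r$-bootstrap percolation}, arXiv:1907.04559.

\bibitem{B} B. Bollob\'as, \emph{Weakly $k$-saturated graphs}, Beitr\"age zur Graphentheorie (Kolloquium, Manebach, 1967), Teubner, Leipzig, 1968, 25--31.

\bibitem{BPRS} B. Bollob\'as, M. Przykucki, O. Riordan, and J. Sahasrabudhe, \emph{On the maximum running time in graph bootstrap percolation}, Electron. J. Combin. \textbf{24} (2017), no.~2, P2.16.

\bibitem{ER} P. Erd\H os and R. Rado, \emph{Intersection theorems for systems of sets}, J. London Math. Soc. \textbf{35} (1960), 85--90.

\bibitem{EJKL} A. Espuny D\'iaz, B. Janzer, G. Kronenberg, and J. Lada, \emph{Long running times for hypergraph bootstrap percolation}, arXiv:2209.02015.

\bibitem{FMS1} D. Fabian, P. Morris, and T. Szab\'o, \emph{Slow graph bootstrap percolation I: Cycles}, arXiv:2308.00498.

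\bibitem{FMS2} D. Fabian, P. Morris, and T. Szab\'o, \emph{Slow graph bootstrap percolation II: Accelerating properties}, J. Combin. Theory Ser. B \textbf{172} (2025), 44--79.

\bibitem{FMS3} D. Fabian, P. Morris, and T. Szab\'o, \emph{Slow graph bootstrap percolation III: Chain constructions}, arXiv:2508.03835.

\bibitem{FMS4} D. Fabian, P. Morris, and T. Szab\'o, \emph{Graph bootstrap percolation -- a discovery of slowness}, arXiv:2602.12736.

\bibitem{GMSV} H. Gaifman, H. Mairson, Y. Sagiv, and M. Y. Vardi, \emph{Undecidable optimization problems for database logic programs}, J. ACM \textbf{40} (1993), 683--713.

\bibitem{HL} I. Hartarsky and L. Lichev, \emph{The maximal running time of hypergraph bootstrap percolation}, arXiv:2208.13489.

\bibitem{HKMV} G. G. Hillebrand, P. C. Kanellakis, H. G. Mairson, and M. Y. Vardi, \emph{Undecidable boundedness problems for Datalog programs}, J. Logic Programming \textbf{25} (1995), 163--190.

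\bibitem{K} J. Kari, \emph{The nilpotency problem of one-dimensional cellular automata}, SIAM J. Comput. \textbf{21} (1992), 571--586.

\bibitem{LNPS} W. Liu, X. Nie, S. Piga, and B. Sch\"ulke, \emph{Upper bounds on the running time of bootstrap percolation}, arXiv:2604.22630.

\bibitem{LSZ} W. Liu, B. Sch\"ulke, and X. Zhang, \emph{Bootstrap percolation of extension hypergraphs}, arXiv:2604.04607.

\bibitem{Mar} J. Marcinkowski, \emph{DATALOG SIRUPs uniform boundedness is undecidable}, Proc. 11th IEEE Symposium on Logic in Computer Science, 1996, 13--24.

\bibitem{M} K. Matzke, \emph{The saturation time of graph bootstrap percolation}, arXiv:1510.06156.

\bibitem{NR} J. A. Noel and A. Ranganathan, \emph{On the running time of hypergraph bootstrap percolation}, arXiv:2206.02940.

\end{thebibliography}

\end{document}
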